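\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\usepackage[left=3.2cm,right=3.2cm,bottom=3.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\e{\epsilon}
\def\R{{\mathbb R}}
\def\M{{\mathcal M}}
\def\D{{\mathcal D}}
\def\oF{\overline{F}}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Escape of mass for continuous potentials]{Escape of mass and pressure for continuous potentials on countable Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free energy of a continuous potential on a countable Markov shift along sequences of invariant measures that lose mass. For uniformly continuous potentials, we prove Velozo's upper semi-continuity inequality under the sole assumption that the pressure is finite. The inequality fails for continuous potentials, even for bounded ones on a shift of finite entropy. We show that it holds with an error term given by the linear growth rate of the distortion, and that this term is optimal. As applications, we obtain a compactness theorem, an optimal pressure gap criterion for the existence of equilibrium states, and an inequality for suspension flows.
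\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Countable Markov shifts model many non-uniformly hyperbolic systems, and their thermodynamic formalism \cite{sa1,sa2,bs} is a standard route to the equilibrium states of such systems. Over a finite alphabet, equilibrium states are found by maximizing an upper semi-continuous function on a compact set. Over a countable alphabet this argument breaks down: a sequence of invariant probability measures can lose mass, and the lost mass can carry entropy.

Bounds on the entropy carried in this way have been proved in homogeneous dynamics \cite{elmv} and for geodesic flows in negative curvature (see \cite{gst} and its references). For countable Markov shifts, Iommi, Todd and Velozo \cite{itv} obtained the sharp bound for the entropy, and Velozo \cite{v} extended it to the pressure. In this article we remove the side conditions from Velozo's theorem and find the form it takes for potentials that are only continuous.

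\subsection{Statements of the main results}
Let $(\Sigma,\sigma)$ be a one-sided countable Markov shift (CMS), not necessarily transitive, and let $\phi:\Sigma\to\R$ be continuous. Write $\M(\sigma)$ for the set of invariant probability measures and $\M_\phi(\sigma)$ for those that integrate $\phi$. The free energy and the pressure are
$$F_\phi(\mu)=h_\mu(\sigma)+\int\phi\,d\mu,\qquad P(\phi)=\sup_{\mu\in\M_\phi(\sigma)}F_\phi(\mu).$$
A sequence of measures \emph{converges on cylinders} to a measure $m$ if $\mu_n(C)\to m(C)$ for each cylinder $C$. The \emph{pressure at infinity} $P_\infty(\phi)$ is the supremum of $\limsup_nF_\phi(\mu_n)$ over the sequences in $\M_\phi(\sigma)$ that converge on cylinders to zero. It equals $-\infty$ if there are none. Throughout, $0\cdot(-\infty)=0$.

\subsubsection{Uniformly continuous potentials}
Suppose that $P(\phi)$ is finite and that a sequence $(\mu_n)_n$ in $\M_\phi(\sigma)$ converges on cylinders to $\lambda\mu$, with $\lambda\in[0,1]$ and $\mu\in\M_\phi(\sigma)$. Velozo \cite[Theorem 1.3]{v} proved that
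\begin{equation}\label{eq:V}
\limsup_{n\to\infty}F_\phi(\mu_n)\le\lambda F_\phi(\mu)+(1-\lambda)P_\infty(\phi)
\end{equation}
when $\phi$ is uniformly continuous and three further conditions hold:
\begin{enumerate}
\item[(a)] the shift is transitive;
\item[(b)] the second variation $\var_2(\phi)$ is finite;
\item[(c)] either $\liminf_n\int\phi\,d\mu_n>-\infty$, or $s_\infty(\phi):=\inf\{t\ge0:P(t\phi)<\infty\}<1$.
\end{enumerate}
Condition (c) excludes sequences along which the entropy and the integral diverge while their sum stays bounded. These already occur on the full shift for $\phi(x)=\log p_{x_0}$, where $p$ is a positive probability vector of infinite entropy. The assumption $s_\infty(\phi)<1$ also appears in recent work on equidistribution \cite[Theorem 1.2]{irv} and on large deviations \cite[Theorem 1.1]{ijv}. We show that \eqref{eq:V} needs none of the three conditions.

\begin{theorem}\label{thm:uc}
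Let $(\Sigma,\sigma)$ be a CMS and $\phi$ a uniformly continuous potential of finite pressure. Then \eqref{eq:V} holds for every sequence in $\M_\phi(\sigma)$ that converges on cylinders to $\lambda\mu$, where $\lambda\in[0,1]$ and $\mu\in\M_\phi(\sigma)$.
\end{theorem}

Finite pressure is necessary. Indeed, if $F_\phi(\nu_n)\ge n^2$, then the measures $(1-\frac1n)\mu+\frac1n\nu_n$ converge to $\mu$ and their free energies tend to infinity.

\subsubsection{Continuous potentials}
It remains to ask whether uniform continuity is needed, and what happens when $\mu$ does not integrate $\phi$. Let $S_n\phi=\sum_{i<n}\phi\circ\sigma^i$. For words $u,v$ with $m$ letters, set
$$\kappa_{u,v}(\phi)=\limsup_{n\to\infty}\frac1n\sup\big\{S_n\phi(x)-S_n\phi(y):x,y\in[u]\cap\sigma^{-n}[v],\ x_i=y_i\text{ for }0\le i<n\big\},$$
where the supremum of the empty set is taken to be zero. Define
$$\kappa_m(\phi)=\sup_{u,v}\kappa_{u,v}(\phi),\qquad\kappa(\phi)=\inf_{m\ge1}\kappa_m(\phi).$$
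We call $\kappa(\phi)$ the \emph{distortion rate} of $\phi$. It satisfies $\kappa(\phi)\le\lim_j\var_j(\phi)$, so it is finite for bounded potentials and zero for uniformly continuous ones. The condition $\kappa(\phi)=0$ is a local form of the sublinear distortion conditions used, for instance, in \cite{ffy}.

When $P(\phi)$ is finite and $\mu\in\M(\sigma)$, let $\oF_\phi(\mu)\in[-\infty,P(\phi)]$ be the supremum of $\limsup_nF_\phi(\nu_n)$ over the sequences in $\M_\phi(\sigma)$ that converge weak$^*$ to $\mu$. This regularization is familiar from large deviations (see \cite{t}). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(\Sigma,\sigma)$ be a CMS and $\phi$ a continuous potential with $P(\phi)$ and $\kappa(\phi)$ finite. Then $\oF_\phi=F_\phi$ on $\M_\phi(\sigma)$. If a sequence $(\mu_n)_n$ in $\M_\phi(\sigma)$ converges on cylinders to $\lambda\mu$, where $\lambda\in[0,1]$ and $\mu\in\M(\sigma)$, then
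\begin{equation}\label{eq:main}
\limsup_{n\to\infty}F_\phi(\mu_n)\le\lambda\oF_\phi(\mu)+(1-\lambda)\big(P_\infty(\phi)+\kappa(\phi)\big).
\end{equation}
If $\kappa(\phi)=0$, then for all $\lambda$ and $\mu$ that make the right-hand side finite, some sequence attains equality.
\end{theorem}

Theorem \ref{thm:uc} is a special case. The next result shows that the coefficient of $\kappa(\phi)$ cannot be lowered for any $\lambda\in(0,1)$, and that $\kappa(\phi)$ must be assumed finite even when no mass escapes.

\begin{theorem}\label{thm:opt}
Let $(\Sigma,\sigma)$ be the renewal shift, which is mixing and has entropy $\log2$.
\begin{enumerate}
\item For all $s>0$ and $\lambda\in(0,1)$ there is a bounded continuous potential $\phi$ with
$$\kappa(\phi)=\kappa_1(\phi)=s,\qquad P_\infty(\phi)=0,\qquad P(\phi)=(1-\lambda)s,$$
for which a sequence of periodic measures attains equality in \eqref{eq:main} with this value of $\lambda$. In particular, \eqref{eq:V} fails. Moreover, $\phi$ has no equilibrium state.
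\item There is a continuous potential $\phi$ of finite pressure such that $F_\phi$ is not weak$^*$ upper semi-continuous on $\M_\phi(\sigma)$.
\end{enumerate}
\end{theorem}

Two ideas in our proof come from \cite{v}: inducing, and passing from $P$ to $P_\infty$ by penalizing visits to each symbol. In \cite{v} the induced system is treated by a reduction to the entropy inequality of \cite{itv}, and that reduction needs bounded integrals. We never separate the entropy from the integral. Instead, we bound their sum by minus a relative entropy on return words, which is lower semi-continuous by Fatou's lemma. This use of relative entropy goes back to Donsker and Varadhan \cite{dv}; for CMS, compare \cite{bs,rs}. Our argument uses neither \cite{itv} nor transfer operators.

\subsection{Applications}

\subsubsection{Compactness and equilibrium states}
In general, a limit on cylinders need not be countably additive \cite{iv}. By \cite[Theorem 1.1]{v}, a lower bound on $\int\phi\,d\mu_n$ rules this out when $\phi$ is as in Theorem \ref{thm:uc}, is bounded above, and (a) and (b) hold. We only need a lower bound on the free energy. The hypothesis $\kappa_1(\phi)<\infty$ below holds whenever $\var_2(\phi)<\infty$.

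\begin{theorem}\label{thm:comp}
Let $(\Sigma,\sigma)$ be a CMS and $\phi$ a continuous potential with $P(\phi)$ and $\kappa_1(\phi)$ finite. Every sequence $(\mu_n)_n$ in $\M_\phi(\sigma)$ with $\inf_nF_\phi(\mu_n)>-\infty$ has a subsequence that converges on cylinders to an invariant sub-probability measure.
\end{theorem}

As in \cite{rs,v}, a potential of finite pressure is called \emph{strongly positive recurrent} (SPR) if $P_\infty(\phi)<P(\phi)$. We call $\mu\in\M(\sigma)$ a \emph{generalized equilibrium state} if $\oF_\phi(\mu)=P(\phi)$. When $\kappa(\phi)$ is finite, those that integrate $\phi$ are exactly the usual equilibrium states, by Theorem \ref{thm:main}. Some such notion is needed, since SPR potentials with summable variations may have no equilibrium state in the usual sense (see \cite[Section 7.1]{v}).

\begin{theorem}\label{thm:eq}
Let $\phi$ be as in Theorem \ref{thm:comp}, and assume that $P_\infty(\phi)+\kappa(\phi)\le P(\phi)$, which is automatic if $\kappa(\phi)=0$. Let $(\mu_n)_n$ be a sequence in $\M_\phi(\sigma)$ with $F_\phi(\mu_n)\to P(\phi)$.
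\begin{enumerate}
\item If $\phi$ is SPR, then it has a generalized equilibrium state. If $P_\infty(\phi)+\kappa(\phi)<P(\phi)$, then a subsequence of $(\mu_n)_n$ converges weak$^*$ to one.
\item If $\phi$ has no generalized equilibrium state, then $(\mu_n)_n$ converges on cylinders to zero.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.4]{v} (see Remark \ref{rem:classical}). The threshold is exact: a positive pressure gap of size $\kappa(\phi)$ guarantees existence, and by Theorem \ref{thm:opt} no smaller fraction of $\kappa(\phi)$ does.

\subsubsection{Suspension flows}
The analogue of \eqref{eq:V} for suspension flows was proved in \cite[Theorem 1.7]{v} for flows of finite entropy and bounded potentials. A version allowing infinite entropy, for roof functions with summable variations, appears in \cite[Section 4]{ijv}. With the notation of Section \ref{sec:flow}, we prove the following.

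\begin{theorem}\label{thm:flow}
Let $(Y,\Theta)$ be the suspension over a CMS with a continuous roof function $\tau$ such that $\inf\tau>0$. Let $g:Y\to\R$ be continuous and of finite pressure, and assume that $\kappa(\tau)=\kappa(\Delta_g)=0$. If a sequence $(\nu_n)_n$ in $\M_g(\Theta)$ converges on cylinders to $\lambda\nu$, where $\lambda\in[0,1]$ and $\nu\in\M_g(\Theta)$, then
$$\limsup_{n\to\infty}\Big(h_{\nu_n}(\Theta)+\int g\,d\nu_n\Big)\le\lambda\Big(h_\nu(\Theta)+\int g\,d\nu\Big)+(1-\lambda)P^\Theta_\infty(g).$$
\end{theorem}

\subsection{Organization of the article}
\begin{itemize}
\item Section \ref{sec:pre} fixes notation and gives formulas for $P_\infty$ and $\oF_\phi$.
\item Section \ref{sec:rel} compares the free energy with a relative entropy on return words.
\item Section \ref{sec:usc} proves Theorems \ref{thm:uc} and \ref{thm:main}, and a dual variational principle.
\item Section \ref{sec:opt} proves Theorem \ref{thm:opt}.
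\item Section \ref{sec:eq} proves Theorems \ref{thm:comp} and \ref{thm:eq}.
\item Section \ref{sec:flow} proves Theorem \ref{thm:flow}.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Words and distortion}
The space $\Sigma$ consists of the infinite paths $x=(x_0,x_1,\ldots)$ in a directed graph with countable vertex set $S$, and carries the product topology. A \emph{word} is a finite path $w=w_0\ldots w_n$ whose cylinder $[w]=\{x:x_i=w_i,\ 0\le i\le n\}$ is non-empty. We write $|w|=n$ for its number of \emph{edges}. When concatenating words, we write the common letter once. A word with $|w|\ge1$ is \emph{closable} if some path leads from its last letter back to its first. In that case there are arbitrarily long such paths.

Let $\var_j(\phi)$ be the supremum of $|\phi(x)-\phi(y)|$ over pairs of points with the same first $j$ letters. Uniform continuity means that $\var_j(\phi)\to0$. For a word $w$, set
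$$\phi^{\sup}(w)=\sup_{[w]}S_{|w|}\phi,\qquad\phi^{\inf}(w)=\inf_{[w]}S_{|w|}\phi,\qquad\omega_\phi(w)=\phi^{\sup}(w)-\phi^{\inf}(w).$$
If $A\subseteq S$ is finite and $K>\kappa_1(\phi)$, then by definition
\begin{equation}\label{eq:dist}
\omega_\phi(w)\le K|w|\quad\text{for all sufficiently long words $w$ with both ends in $A$.}
\end{equation}
The quantities $\kappa_m$ are non-increasing in $m$. They, and hence $\kappa$, are seminorms with values in $[0,\infty]$. The supremum in the definition of $\kappa_{u,v}(\phi)$ is at most $\sum_{j=m+1}^{m+n}\var_j(\phi)$. Therefore
\begin{equation}\label{eq:var}
\kappa_m(\phi)\le\lim_{j\to\infty}\var_j(\phi)\qquad\text{whenever }\var_{m+1}(\phi)<\infty.
\end{equation}

\subsection{Invariant measures}
We write $|\nu|=\nu(\Sigma)$ and $\nu[w]=\nu([w])$. Entropy and free energy are extended to finite invariant measures by homogeneity. They are then additive, and $F_\phi(\nu)\le P(\phi)|\nu|$ when $\phi\in L^1(\nu)$. In \cite{v} the set $\M_\phi(\sigma)$ is defined by the condition $\int\phi\,d\mu>-\infty$. This is the same set when the pressure in \cite{v} is finite.

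Every open set $U$ is a countable disjoint union of cylinders. So if $\mu_n\to m$ on cylinders, then
\begin{equation}\label{eq:port}
m(U)\le\liminf_{n\to\infty}\mu_n(U).
\end{equation}
By the portmanteau theorem, convergence on cylinders and weak$^*$ convergence define the same metrizable topology on $\M(\sigma)$.

Let $P_c(\phi)$ be the supremum of $F_\phi$ over the compactly supported measures in $\M(\sigma)$. If $\M(\sigma)\neq\emptyset$, then Poincar\'e recurrence provides a periodic orbit, so $-\infty<P_c(\phi)\le P(\phi)$.

\subsection{Higher block presentations}\label{sub:block}
For $m\ge2$, the words with $m$ letters form the alphabet of a CMS that is topologically conjugate to $(\Sigma,\sigma)$; two letters are joined when they overlap in $m-1$ symbols. The conjugacy preserves $F_\phi$, $\oF_\phi$, $P$ and $P_c$, and $\kappa_1$ in the new presentation equals $\kappa_m$ in the old one. Every new cylinder is an old cylinder, so convergence on cylinders passes to the new presentation. The pressure at infinity may change, and we only recode statements that do not involve it.

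\subsection{Two formulas}
Choose numbers $v_a>0$ with $\sum_{a\in S}v_a\le1$, and set $V=\sum_av_a1_{[a]}$. If measures $\mu_n$ of bounded mass converge on cylinders to $m$, then $\int V\,d\mu_n\to\int V\,dm$. Conversely, $\int V\,d\mu_n\to0$ implies that $\mu_n\to0$ on cylinders. The following argument is that of \cite[Section 3]{v}; it uses no regularity.

\begin{lemma}\label{lem:V}
If $P(\phi)$ is finite, then $P_\infty(\phi)=\lim_{t\to\infty}P(\phi-tV)$. If $P_\infty(\phi)>-\infty$, then $F_\phi(\nu_n)\to P_\infty(\phi)$ for some sequence $(\nu_n)_n$ in $\M_\phi(\sigma)$ converging on cylinders to zero.
\end{lemma}

\begin{proof}
Let $L$ be the limit, which exists by monotonicity. If $\mu_n\to0$ on cylinders, then $\limsup_nF_\phi(\mu_n)=\limsup_nF_{\phi-tV}(\mu_n)\le P(\phi-tV)$. Hence $P_\infty(\phi)\le L$. If $L>-\infty$, choose $\nu_n$ with $F_\phi(\nu_n)-n\int V\,d\nu_n\ge L-\frac1n$. Then $\int V\,d\nu_n\le(P(\phi)-L+1)/n\to0$ and $\liminf_nF_\phi(\nu_n)\ge L$.
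\end{proof}

Let $\D$ be the linear span of the indicator functions of cylinders. It is contained in the space $C_b(\Sigma)$ of bounded continuous functions.

\begin{lemma}\label{lem:dual}
If $P(\phi)$ is finite, then for every $\mu\in\M(\sigma)$,
$$\oF_\phi(\mu)=\inf_{f\in\D}\Big(P(\phi+f)-\int f\,d\mu\Big)=\inf_{f\in C_b(\Sigma)}\Big(P(\phi+f)-\int f\,d\mu\Big).$$
\end{lemma}

\begin{proof}
Give the space of finite signed Borel measures the weak topology defined by $\D$. This is a Hausdorff locally convex space with dual $\D$, and it induces the weak$^*$ topology on $\M(\sigma)$. Extend $F_\phi$ from the convex set $\M_\phi(\sigma)$ by the value $-\infty$. The extension is concave, bounded above, and not identically $-\infty$. By the Fenchel--Moreau theorem \cite[Chapter I]{et}, its upper semi-continuous envelope is the infimum of its continuous affine majorants. This is the first equality. The second follows because $\oF_\phi(\mu)+\int f\,d\mu=\oF_{\phi+f}(\mu)\le P(\phi+f)$ for all $f\in C_b(\Sigma)$.
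\end{proof}

\section{Relative entropy on return words}\label{sec:rel}

\subsection{Inducing on finitely many symbols}
Fix a finite non-empty set $A\subseteq S$, and put $[A]=\bigcup_{a\in A}[a]$. Let $\Sigma_A$ be the invariant set of points that visit $[A]$ infinitely often, and let $X=[A]\cap\Sigma_A$. For $x\in X$, let $r_k(x)$ be the $k$-th return time to $[A]$, and set
$$Tx=\sigma^{r_1(x)}x,\qquad w_k(x)=x_0x_1\ldots x_{r_k(x)}.$$
Let $W_k$ be the set of closable words of the form $w_k(x)$. Every $w\in W_k$ has $|w|\ge k$.

Let $\nu$ be an invariant sub-probability measure, and let $\nu^A$ be its restriction to $\Sigma_A$. By Poincar\'e recurrence, the cylinders $[w]$, $w\in W_k$, partition $[A]$ up to a $\nu$-null set. The map $T$ preserves $\nu|_X$, and Kac's formula gives
\begin{equation}\label{eq:kac}
\int_XS_{r_k}f\,d\nu=k\int f\,d\nu^A\qquad\text{for }f\in L^1(\nu).
\end{equation}
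Set $H_k(\nu)=-\sum_{w\in W_k}\nu[w]\log(\nu[w]/\nu[A])$, where terms with $\nu[w]=0$ are zero. The partition by $W_1$ is a one-sided generator for $T$, and the partition by $W_k$ is the join of its first $k$ iterates. Abramov's formula and the Kolmogorov--Sinai theorem show that, if some $H_k(\nu)$ is finite, then
\begin{equation}\label{eq:abr}
h_{\nu^A}(\sigma)=\inf_k\frac1kH_k(\nu)=\lim_{k\to\infty}\frac1kH_k(\nu).
\end{equation}
The formulas of Kac and Abramov require neither ergodicity nor invertibility, since $\nu^A$-almost every orbit meets $[A]$ and one may pass to the natural extension. If $\nu[A]=0$, all the quantities above vanish.

As $A$ increases to $S$, the sets $\Sigma_A$ increase to a set of full measure. For a finite partition $\xi$ we have $h_\nu(\sigma,\xi)\le h_{\nu^A}(\sigma)+|\nu-\nu^A|\log\#\xi$, and also $h_{\nu^A}(\sigma)\le h_\nu(\sigma)$. Hence, for $\phi\in L^1(\nu)$,
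\begin{equation}\label{eq:exh}
|\nu^A|\to|\nu|,\qquad\int\phi\,d\nu^A\to\int\phi\,d\nu,\qquad h_{\nu^A}(\sigma)\to h_\nu(\sigma)\qquad\text{as }A\uparrow S.
\end{equation}

\subsection{Two estimates}
The first estimate bounds partition functions built from infima.

\begin{lemma}\label{lem:count}
Let $\psi$ be continuous, with $\kappa_1(\psi)$ and $P_c(\psi)$ finite. If $c>P_c(\psi)$, then
$$\lim_{k\to\infty}\sum_{w\in W_k}e^{\psi^{\inf}(w)-c|w|}=0.$$
\end{lemma}

\begin{proof}
Fix $a,b\in A$ that are joined by a closable word. By \eqref{eq:dist}, there is a word $v$ from $b$ to $a$ with $\omega_\psi(v)<\infty$, and so $\psi^{\inf}(v)>-\infty$. Let $E$ be a finite non-empty set of words $w$ from $a$ to $b$ with $|w|=n\ge1$ and $\psi^{\inf}(w)>-\infty$. Put $Z=\sum_{w\in E}e^{\psi^{\inf}(w)}$ and $N=n+|v|$.

The paths $w^1vw^2v\cdots$, with $w^i\in E$, form a compact set on which $\sigma^N$ acts as the full shift over $E$. Let $\eta$ be the Bernoulli measure on this set with weights $e^{\psi^{\inf}(w)}/Z$. The measure $\nu=\frac1N\sum_{i<N}\sigma^i_*\eta$ is invariant and compactly supported, so
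$$NP_c(\psi)\ge NF_\psi(\nu)=h_\eta(\sigma^N)+\int S_N\psi\,d\eta\ge\log Z+\psi^{\inf}(v).$$
Thus $Z\le Ce^{nP_c(\psi)}$, with $C$ independent of $n$ and $E$. Take the supremum over $E$, and then sum over $n\ge k$ and over the finitely many pairs $(a,b)$.
\end{proof}

The second estimate says that a fixed measure does not see the distortion rate. This is why $\kappa(\phi)$ is multiplied by $1-\lambda$ in \eqref{eq:main}.

\begin{lemma}\label{lem:mean}
Let $\psi$ be continuous with $\kappa_1(\psi)<\infty$, and let $\nu\in\M(\sigma)$. Then
$$\lim_{k\to\infty}\frac1k\sum_{w\in W_k}\nu[w]\,\omega_\psi(w)=0.$$
\end{lemma}

\begin{proof}
Choose $K$ and $p\ge1$ such that $\omega_\psi(w)\le K|w|$ whenever $w$ has both ends in $A$ and $|w|\ge p$. For $L\ge p$ and $x\in X$, define
$$g_L(x)=\sup\big\{S_{r_p(x)}\psi(y)-S_{r_p(x)}\psi(z):y,z\in[w_L(x)]\big\}.$$
We have $0\le g_L\le Kr_p$, and $g_L\to0$ pointwise because $\psi$ is continuous. Since $r_p$ is integrable, $\int_Xg_L\,d\nu\to0$.

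Fix $L$. For $k\ge L$, write $k=Jp+\ell$ with $L\le\ell<L+p$. Cut $w_k(x)$ into $J$ blocks of $p$ returns and a final block of $\ell$ returns. At least $L$ returns remain from the start of each block, so
$$\omega_\psi(w_k(x))\le\sum_{j<J}g_L(T^{jp}x)+Kr_\ell(T^{Jp}x).$$
By \eqref{eq:kac}, the integral of the right-hand side over $X$ is at most $J\int_Xg_L\,d\nu+K(L+p)$. Divide by $k$, let $k\to\infty$, and then let $L\to\infty$.
\end{proof}

\subsection{The relative entropy}\label{sub:D}
In this subsection, $\phi$ is continuous, $\kappa_1(\phi)$ and $P_c(\phi)$ are finite, and $c>P_c(\phi)+\kappa_1(\phi)$. Define
$$q(w)=\exp\big(\phi^{\sup}(w)-c|w|\big)>0.$$
Choose $K>\kappa_1(\phi)$ with $c-K>P_c(\phi)$. By \eqref{eq:dist}, for large $k$ we have $q(w)\le e^{\phi^{\inf}(w)-(c-K)|w|}$ on $W_k$. By Lemma \ref{lem:count}, there is $k_0$ such that $\sum_{w\in W_k}q(w)\le1$ for all $k\ge k_0$. For such $k$ and an invariant sub-probability measure $\nu$, set
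$$D_k(\nu)=\sum_{w\in W_k}\nu[w]\log\frac{\nu[w]}{\nu[A]\,q(w)}.$$
Let $I(s,t)=s\log(s/t)-s+t$, with $I(0,t)=t$ and $I(s,0)=\infty$ for $s>0$. This function is non-negative and lower semi-continuous on $[0,\infty)^2$. Since $\sum_w\nu[w]=\nu[A]$,
\begin{equation}\label{eq:I}
D_k(\nu)=\nu[A]\Big(1-\sum_{w\in W_k}q(w)\Big)+\sum_{w\in W_k}I\big(\nu[w],\nu[A]q(w)\big).
\end{equation}
Hence the series defining $D_k(\nu)$ has summable negative part, and $D_k(\nu)\in[0,\infty]$. The same holds for any positive weights of total mass at most one; this is Gibbs' inequality. Note that $D_k$ is homogeneous and that $[A]$ is a finite union of cylinders. Applying Fatou's lemma to \eqref{eq:I}, we obtain
\begin{equation}\label{eq:lsc}
\liminf_{n\to\infty}D_k(\mu_n)\ge D_k(\lambda\mu)=\lambda D_k(\mu)\qquad\text{if }\mu_n\to\lambda\mu\text{ on cylinders and }\lambda>0.
\end{equation}

\begin{proposition}\label{prop:D}
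Let $\nu\in\M(\sigma)$.
\begin{enumerate}
\item If $\nu\in\M_\phi(\sigma)$, then $F_\phi(\nu^A)-c|\nu^A|\le-\frac1kD_k(\nu)$ for all $k\ge k_0$. The right-hand side converges to the left-hand side as $k\to\infty$.
\item For every $f\in C_b(\Sigma)$,
$$\limsup_{k\to\infty}-\frac1kD_k(\nu)\le\big(P_c(\phi+f)-c\big)|\nu^A|-\int f\,d\nu^A.$$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $x\in X$ and $w=w_k(x)$ we have $0\le\log q(w)-S_{r_k}(\phi-c)(x)\le\omega_\phi(w)$. Put $L_k=\sum_{w\in W_k}\nu[w]\log q(w)$, a series of non-positive terms. By \eqref{eq:kac} and Lemma \ref{lem:mean},
$$0\le L_k-k\int(\phi-c)\,d\nu^A=o(k).$$
In particular, $L_k$ is finite. Gibbs' inequality gives $H_k(\nu)\le-L_k<\infty$, and so $-D_k(\nu)=H_k(\nu)+L_k$. Both claims now follow from \eqref{eq:abr}.

(2) Put $\psi=\phi+f$. Since $f$ is bounded, $\kappa_1(\psi)$ and $P_c(\psi)$ are finite. Fix $c'>P_c(\psi)$ and set $q'(w)=\exp(\psi^{\inf}(w)-c'|w|)$. For large $k$, these weights are positive on $W_k$ by \eqref{eq:dist}, and have total mass at most one by Lemma \ref{lem:count}. For $x\in X$ and $w=w_k(x)\in W_k$,
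$$\log\frac{q'(w)}{q(w)}\ge S_{r_k}(f+c-c')(x)-\omega_\psi(w)-\omega_\phi(w),$$
and the right-hand side is integrable over $X$. Both series below therefore have summable negative part, and
$$D_k(\nu)=\sum_{w\in W_k}\nu[w]\log\frac{\nu[w]}{\nu[A]q'(w)}+\sum_{w\in W_k}\nu[w]\log\frac{q'(w)}{q(w)}.$$
The first is non-negative by Gibbs' inequality. By \eqref{eq:kac} and Lemma \ref{lem:mean}, the second is at least $k\int(f+c-c')\,d\nu^A-o(k)$. Divide by $k$, let $k\to\infty$, and let $c'\downarrow P_c(\psi)$.
\end{proof}

As a by-product we extend the approximation of the pressure by compact sets, which is classical for more regular potentials \cite{sa1,ffy}.

\begin{corollary}\label{cor:Pc}
If $\phi$ is continuous and $\kappa(\phi)<\infty$, then $P(\phi)=P_c(\phi)$.
\end{corollary}

\begin{proof}
We may assume that $P_c(\phi)$ is finite and, after recoding, that $\kappa_1(\phi)$ is finite. Let $\nu\in\M_\phi(\sigma)$. The two parts of Proposition \ref{prop:D}, with $f=0$, give $F_\phi(\nu^A)\le P_c(\phi)|\nu^A|$. Let $A\uparrow S$ and use \eqref{eq:exh}.
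\end{proof}

\section{Upper semi-continuity of the free energy}\label{sec:usc}

\subsection{An inequality with the full pressure}
We first prove \eqref{eq:main} with $P$ in place of $P_\infty$.

\begin{proposition}\label{prop:P}
Let $\phi$ be continuous, with $P(\phi)$ and $\kappa(\phi)$ finite. Then $\oF_\phi=F_\phi$ on $\M_\phi(\sigma)$. If a sequence $(\mu_n)_n$ in $\M_\phi(\sigma)$ converges on cylinders to $\lambda\mu$, where $\lambda\in[0,1]$ and $\mu\in\M(\sigma)$, then
$$\limsup_{n\to\infty}F_\phi(\mu_n)\le\lambda\oF_\phi(\mu)+(1-\lambda)\big(P(\phi)+\kappa(\phi)\big).$$
\end{proposition}

\begin{proof}
The inequality is clear for $\lambda=0$, so assume $\lambda>0$. Fix $c>P(\phi)+\kappa(\phi)$. By Section \ref{sub:block}, we may assume that $c>P(\phi)+\kappa_1(\phi)$. Fix a finite set $A$ and use the notation of Section \ref{sub:D}.

For $\nu\in\M_\phi(\sigma)$, the measure $\nu-\nu^A$ is invariant, so $F_\phi(\nu-\nu^A)\le c|\nu-\nu^A|$. Adding this to the inequality in Proposition \ref{prop:D}(1) gives
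\begin{equation}\label{eq:key}
F_\phi(\nu)\le c-\frac1kD_k(\nu)\qquad\text{for all }k\ge k_0.
\end{equation}
Write $\Lambda=\limsup_nF_\phi(\mu_n)$. By \eqref{eq:key} and \eqref{eq:lsc},
\begin{equation}\label{eq:key2}
\Lambda\le c-\frac\lambda kD_k(\mu)\qquad\text{for all }k\ge k_0.
\end{equation}

Suppose first that $\mu\in\M_\phi(\sigma)$. Let $k\to\infty$ in \eqref{eq:key2} using Proposition \ref{prop:D}(1), and then let $A\uparrow S$ using \eqref{eq:exh}. We get $\Lambda\le\lambda F_\phi(\mu)+(1-\lambda)c$. The case $\lambda=1$ shows that $\oF_\phi(\mu)\le F_\phi(\mu)$, and the constant sequence gives the reverse inequality.

For general $\mu$, take the same limits using Proposition \ref{prop:D}(2). For every $f\in C_b(\Sigma)$, we get
$$\Lambda\le\lambda\Big(P(\phi+f)-\int f\,d\mu\Big)+(1-\lambda)c.$$
Take the infimum over $f$, apply Lemma \ref{lem:dual}, and let $c\downarrow P(\phi)+\kappa(\phi)$.
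\end{proof}

\subsection{Proof of Theorems \ref{thm:uc} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is part of Proposition \ref{prop:P}. The function $V$ is bounded and depends only on $x_0$. Hence $\phi-tV$ has finite pressure, $\kappa(\phi-tV)=\kappa(\phi)$, and $\oF_{\phi-tV}(\mu)=\oF_\phi(\mu)-t\int V\,d\mu$. Apply Proposition \ref{prop:P} to $\phi-tV$. Since $\int V\,d\mu_n\to\lambda\int V\,d\mu$, the integrals of $V$ cancel, leaving
$$\limsup_{n\to\infty}F_\phi(\mu_n)\le\lambda\oF_\phi(\mu)+(1-\lambda)\big(P(\phi-tV)+\kappa(\phi)\big).$$
Letting $t\to\infty$, we obtain \eqref{eq:main} from Lemma \ref{lem:V}.

Now suppose that $\kappa(\phi)=0$ and that the right-hand side of \eqref{eq:main} is finite. If $\lambda>0$, a diagonal argument gives $\nu_n\to\mu$ with $F_\phi(\nu_n)\to\oF_\phi(\mu)$. If $\lambda<1$, Lemma \ref{lem:V} gives $\nu_n'\to0$ with $F_\phi(\nu'_n)\to P_\infty(\phi)$. The measures $\lambda\nu_n+(1-\lambda)\nu_n'$ converge on cylinders to $\lambda\mu$ and attain equality.
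\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uc}]
If $\phi$ is uniformly continuous, then $\var_{m+1}(\phi)$ is finite for some $m$, and \eqref{eq:var} gives $\kappa(\phi)=0$. Apply Theorem \ref{thm:main}.
\end{proof}

Theorem \ref{thm:main} and Lemma \ref{lem:dual} also give a dual variational principle. Iommi and Velozo obtained such a formula for transitive shifts and uniformly continuous potentials with $\sup\phi<\infty$ and $s_\infty(\phi)<1$ (see the account in \cite[Section 2.2]{irv}).

\begin{corollary}
Let $\phi$ be continuous, with $P(\phi)$ and $\kappa(\phi)$ finite. For every $\mu\in\M_\phi(\sigma)$,
$$h_\mu(\sigma)+\int\phi\,d\mu=\inf_{f\in\D}\Big(P(\phi+f)-\int f\,d\mu\Big).$$
\end{corollary}

\section{Optimality of the error term}\label{sec:opt}

The renewal shift has alphabet $\{0,1,2,\ldots\}$, with edges $0\to j$ for $j\ge0$ and $j\to j-1$ for $j\ge1$. A point is determined by the positions of its zeros. Hence every $\nu\in\M(\sigma)$ satisfies
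\begin{equation}\label{eq:ent}
h_\nu(\sigma)\le-\nu[0]\log\nu[0]-(1-\nu[0])\log(1-\nu[0]).
\end{equation}
Let $\delta$ be the Dirac measure at $0^\infty$. Given positive integers $\ell_j$, let $C_j=[j,j-1,\ldots,1,0^{\ell_j}]$ for $j\ge1$. By invariance, $\nu(C_j)\le\nu[10^{\ell_j}]$ and $\nu[0^i]=\nu[10^i]+\nu[0^{i+1}]$. The second identity telescopes to
\begin{equation}\label{eq:tel}
\sum_{i\ge1}\nu[10^i]\le\nu[0].
\end{equation}
Let $\mu_n$ be the periodic measure obtained by repeating the block $n,n-1,\ldots,1,0^{\ell_n}$. The potentials below reward an excursion only if a long run of zeros follows it. Measures that lose all their mass cannot collect this reward, but the measures $\mu_n$ can.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
(1) Put $K=\lambda/(1-\lambda)$ and $\ell_j=\lceil Kj\rceil$. For a constant $t>0$ to be chosen, define
$$\phi=s\sum_{j\ge1}1_{C_j}-t\sum_{j\ge1}\frac1j1_{[j]}.$$
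This function is bounded, and on each $[j]$ it depends on finitely many coordinates, so it is continuous. Since $\var_1(\phi)\le s$, we have $\kappa_1(\phi)\le s$. Write $a_n=\sum_{j\le n}1/j$.

Each integer equals $\ell_j$ for at most $1+1/K$ values of $j$. By \eqref{eq:tel}, $\int\phi\,d\nu\le s(1+1/K)\nu[0]$, and together with \eqref{eq:ent} this gives $P_\infty(\phi)\le0$. The periodic measures of the blocks $n,\ldots,1,0$ converge on cylinders to zero and have free energy at least $-ta_n/(n+1)$. Hence $P_\infty(\phi)=0$.

We have $\mu_n[0^i]\to K/(K+1)=\lambda$ for every $i$. Any cylinder containing a non-zero letter has $\mu_n$-measure at most $1/(n+\ell_n)$. Thus $\mu_n\to\lambda\delta$ on cylinders. Moreover,
$$F_\phi(\delta)=0,\qquad F_\phi(\mu_n)=\frac{sn-ta_n}{n+\ell_n}\longrightarrow(1-\lambda)s.$$
Theorem \ref{thm:main} now forces $\kappa(\phi)\ge s$. So $\kappa(\phi)=\kappa_1(\phi)=s$, and equality holds in \eqref{eq:main}.

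It remains to choose $t$ so that $F_\phi(\nu)<(1-\lambda)s$ for every $\nu\in\M(\sigma)$. This holds for $\delta$, so by additivity we may assume that $\nu(\{0^\infty\})=0$. Then almost every point visits $B=\{x:x_0=0,\ x_1\ne0\}$ infinitely often. For $n,z\ge1$, let $B_{n,z}$ be the set of points that begin with $0,n,\ldots,1,0^z$ followed by a non-zero letter. These sets form a generating partition for the first return map to $B$.

On $B_{n,z}$ the return time is $n+z$, and the Birkhoff sum of $\phi-(1-\lambda)s$ up to this time is a constant $b_{n,z}$. Put $\gamma=\min\{\lambda,1-\lambda\}$. Since $(1-\lambda)z=\lambda z/K$,
$$b_{n,z}\le s\Big(\min\{n,z/K\}-(1-\lambda)n-\lambda z/K\Big)-ta_n\le-s\gamma\,|n-z/K|-t\log(n+1).$$
The sums $\sum_ze^{-s\gamma|n-z/K|}$ are bounded uniformly in $n$. So we can fix $t$ large enough that $Q=\sum_{n,z}e^{b_{n,z}}<1$. The induced potential is integrable because $\phi$ is bounded. As in the proof of Proposition \ref{prop:D}(1), the formulas of Kac and Abramov and Gibbs' inequality give
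$$F_\phi(\nu)-(1-\lambda)s\le\sum_{n,z}\nu(B_{n,z})\Big(b_{n,z}-\log\frac{\nu(B_{n,z})}{\nu(B)}\Big)\le\nu(B)\log Q<0.$$
Therefore $P(\phi)=(1-\lambda)s$, and this value is not attained.

(2) Put $\ell_j=j^2$ and $\phi=\sum_{j\ge1}j\,1_{C_j}$, which is continuous and non-negative. There are at least $j$ integers $i$ with $(j-1)^2<i\le j^2$, and each satisfies $\nu[10^{j^2}]\le\nu[10^i]$. By \eqref{eq:tel}, $\int\phi\,d\nu\le\nu[0]$ for every $\nu\in\M(\sigma)$. Hence $0\le P(\phi)\le1+\log2$. The measures $\mu_n$ converge weak$^*$ to $\delta$, and $F_\phi(\delta)=0$, whereas
\[F_\phi(\mu_n)=\frac{n(n+1)/2}{n+n^2}=\frac12.\qedhere\]
\end{proof}

\section{Compactness and equilibrium states}\label{sec:eq}

\subsection{Compactness}
A lower bound on the free energy is an upper bound on the relative entropy, and the latter gives tightness on return words.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
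After passing to a subsequence, $L[u]=\lim_n\mu_n[u]$ exists for every word $u$. We claim that
\begin{equation}\label{eq:cons}
L[u]=\sum_{b\in S}L[u,b],
\end{equation}
where $[u,b]$ is the cylinder of $u$ followed by the letter $b$.

Take $A=\{u_0\}$, $c>P(\phi)+\kappa_1(\phi)$, and $k\ge\max\{k_0,|u|+1\}$. By \eqref{eq:key}, $M=\sup_nD_k(\mu_n)$ is finite. For $R>0$ we have the elementary inequality $Rs\le I(s,t)+(e^R-1)t$. By \eqref{eq:I}, for every $E\subseteq W_k$ and every $n$,
$$R\sum_{w\in E}\mu_n[w]\le M+e^R\sum_{w\in E}q(w).$$
Given $\e>0$, put $R=(M+1)/\e$. Choose $E$ with finite complement in $W_k$ and with $e^R\sum_{w\in E}q(w)\le1$. Then $\sum_{w\in E}\mu_n[w]\le\e$ for all $n$.

Let $B$ be the finite set of letters that occur in the words of $W_k\setminus E$. Since every word in $W_k$ is longer than $u$, we get $\sum_{b\notin B}\mu_n[u,b]\le\e$ for all $n$. Hence $0\le L[u]-\sum_{b\in B}L[u,b]\le\e$, and \eqref{eq:cons} follows.

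Since $\sum_aL[a]\le1$, Kolmogorov's extension theorem gives a sub-probability measure $m$ on $\Sigma$ with $m[u]=L[u]$ for all $u$. By \eqref{eq:port},
$$m(\sigma^{-1}[u])\le\liminf_{n\to\infty}\mu_n(\sigma^{-1}[u])=m[u].$$
Summed over all words of a given length, both ends of this inequality give $|m|$. So equality holds for each $u$, and $m$ is invariant.
\end{proof}

\subsection{Equilibrium states}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
By Theorem \ref{thm:comp}, every subsequence of $(\mu_n)_n$ has a further subsequence that converges on cylinders to some $\lambda\mu$, with $\lambda\in[0,1]$ and $\mu\in\M(\sigma)$. If $\lambda=0$, then $P_\infty(\phi)=P(\phi)$, so $\phi$ is not SPR. If $\lambda>0$, Theorem \ref{thm:main} gives
$$P(\phi)\le\lambda\oF_\phi(\mu)+(1-\lambda)\big(P_\infty(\phi)+\kappa(\phi)\big).$$
Both $\oF_\phi(\mu)$ and $P_\infty(\phi)+\kappa(\phi)$ are at most $P(\phi)$. Hence $\oF_\phi(\mu)=P(\phi)$, and $\lambda=1$ if $P_\infty(\phi)+\kappa(\phi)<P(\phi)$. This proves (1). Under the hypothesis of (2), every such limit is zero, so the whole sequence converges to zero.
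\end{proof}

\begin{remark}\label{rem:classical}
Suppose in addition that $\sup\phi<\infty$ and $\liminf_n\int\phi\,d\mu_n>-\infty$. Apply \eqref{eq:port} to the open sets $\{\sup\phi-\phi>t\}$ and integrate in $t$. This shows that every non-zero limit $\lambda\mu$ has $\mu\in\M_\phi(\sigma)$, so $\mu$ is an equilibrium state in the usual sense. The bound on the integrals is automatic when $s_\infty(\phi)<1$, because $F_\phi(\nu)\le P((1-\e)\phi)+\e\int\phi\,d\nu$. This recovers \cite[Theorem 1.4]{v}.
\end{remark}

Unlike Theorem \ref{thm:main}, the results of this section need $\kappa_1(\phi)$ to be finite, and not only $\kappa(\phi)$.

\begin{example}
Consider the graph on $\{0,1,2,\ldots\}$ with edges $0\to j$ and $j\to0$ for $j\ge1$. Every $\nu\in\M(\sigma)$ has $\nu[0]=\frac12$, so all potentials have $P_\infty=-\infty$. Let $(\pi_{ij})_{i,j\ge1}$ be a positive stochastic matrix with $\pi_{jj}\to1$. Define
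$$\psi=\sum_{i,j\ge1}(\log\pi_{ij})\,1_{[i,0,j]},\qquad U=\sum_{j\ge1}\frac1j1_{[j]},\qquad\phi=\psi-U.$$
Since $\var_3(\phi)=\var_3(\psi)=0$, both potentials have zero distortion rate. For compactly supported $\nu$, Gibbs' inequality gives $h_\nu(\sigma)\le H_\nu(x_2\mid x_0,x_1)\le-\int\psi\,d\nu$. So $P(\psi)\le0$ by Corollary \ref{cor:Pc}.

The periodic measures $\mu_j$ of the blocks $0,j$ satisfy $F_\phi(\mu_j)\to0$. Hence $P(\phi)=0$ and $\phi$ is SPR. No subsequence of $(\mu_j)_j$ converges on cylinders to a measure, since $\mu_j[0]=\frac12$ while $\mu_j[0,i]\to0$ for each $i$. Finally, Lemma \ref{lem:dual} gives $\oF_\phi(\mu)\le P(\psi)-\int U\,d\mu<0$ for every $\mu$. So $\phi$ has no generalized equilibrium state.
\end{example}

\section{Suspension flows}\label{sec:flow}

Let $\tau:\Sigma\to\R$ be continuous with $\inf\tau>0$. Let $Y$ be the region $\{(x,t):0\le t\le\tau(x)\}$ with $(x,\tau(x))$ identified with $(\sigma x,0)$, and let $\Theta$ be the vertical semi-flow. The $\Theta$-invariant probability measures are the measures $\nu=m_\nu\times\mathrm{Leb}$, where $m_\nu$ is a finite $\sigma$-invariant measure with $\int\tau\,dm_\nu=1$. In particular, $|m_\nu|\le1/\inf\tau$. Following \cite{iv,v}, we say that $\nu_n\to\lambda\nu$ on cylinders if $m_{\nu_n}\to\lambda m_\nu$ on cylinders.

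For continuous $g:Y\to\R$, the function $\Delta_g(x)=\int_0^{\tau(x)}g(x,t)\,dt$ is continuous. Let $\M_g(\Theta)$ be the set of invariant probability measures that integrate $g$. For $\nu\in\M_g(\Theta)$, Abramov's formula gives
$$G(\nu):=h_\nu(\Theta)+\int g\,d\nu=F_{\Delta_g}(m_\nu).$$
The pressure of $g$ is the supremum of $G$. The pressure at infinity $P_\infty^\Theta(g)$ is defined as for the shift, with $G$ in place of $F_\phi$.

\begin{proof}[Proof of Theorem \ref{thm:flow}]
For $\lambda=0$ the inequality holds by definition, so assume $\lambda>0$. Passing to a subsequence, we may assume that the upper limit is a limit and that $|m_{\nu_n}|\to a$. By \eqref{eq:port}, $a\ge\lambda|m_\nu|>0$. For $t>0$, set
$$c_t=\sup_{\eta\in\M_g(\Theta)}\Big(G(\eta)-t\int V\,dm_\eta\Big),\qquad\psi=\Delta_g-tV-c_t\tau.$$
Each $c_t$ is finite, and the proof of Lemma \ref{lem:V} shows that $c_t\to P_\infty^\Theta(g)$ as $t\to\infty$. For $\eta\in\M_g(\Theta)$ we have $\psi\in L^1(m_\eta)$ and
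\begin{equation}\label{eq:flow}
F_\psi(m_\eta)=G(\eta)-t\int V\,dm_\eta-c_t\le0.
\end{equation}
Every compactly supported measure in $\M(\sigma)$ is a multiple of such an $m_\eta$, so $P_c(\psi)\le0$. Since $\kappa$ is a seminorm, $\kappa(\psi)=0$. Corollary \ref{cor:Pc} then shows that $P(\psi)$ is finite and non-positive.

The probability measures $m_{\nu_n}/|m_{\nu_n}|$ converge on cylinders to $\lambda'm_\nu/|m_\nu|$, where $\lambda'=\lambda|m_\nu|/a\le1$. Apply Proposition \ref{prop:P} to them, discard the term $(1-\lambda')P(\psi)\le0$, and multiply by $a$. This gives $\limsup_nF_\psi(m_{\nu_n})\le\lambda F_\psi(m_\nu)$. By \eqref{eq:flow} and the convergence $\int V\,dm_{\nu_n}\to\lambda\int V\,dm_\nu$, this is the same as
$$\limsup_{n\to\infty}G(\nu_n)\le\lambda G(\nu)+(1-\lambda)c_t.$$
Letting $t\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{ELMV}

\bibitem[BS]{bs} J. Buzzi and O. Sarig, \emph{Uniqueness of equilibrium measures for countable Markov shifts and multidimensional piecewise expanding maps}, Ergodic Theory Dynam. Systems 23 (2003), 1383--1400.

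\bibitem[DV]{dv} M. Donsker and S. R. S. Varadhan, \emph{Asymptotic evaluation of certain Markov process expectations for large time. IV}, Comm. Pure Appl. Math. 36 (1983), 183--212.

\bibitem[ELMV]{elmv} M. Einsiedler, E. Lindenstrauss, P. Michel and A. Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. 58 (2012), 249--313.

\bibitem[ET]{et} I. Ekeland and R. Temam, \emph{Convex analysis and variational problems}, North-Holland, 1976.

\bibitem[FFY]{ffy} D. Fiebig, U.-R. Fiebig and M. Yuri, \emph{Pressure and equilibrium states for countable state Markov shifts}, Israel J. Math. 131 (2002), 221--257.

\bibitem[GST]{gst} S. Gou\"ezel, B. Schapira and S. Tapie, \emph{Pressure at infinity and strong positive recurrence in negative curvature}, Comment. Math. Helv. 98 (2023), 431--508.

\bibitem[IJV]{ijv} G. Iommi, T. Jordan and A. Velozo, \emph{Pressure at infinity and large deviations}, arXiv:2609.16220.

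\bibitem[IRV]{irv} G. Iommi, F. Riquelme and A. Velozo, \emph{Equidistribution and thermodynamics at infinity}, arXiv:2608.19457.

\bibitem[ITV]{itv} G. Iommi, M. Todd and A. Velozo, \emph{Escape of entropy for countable Markov shifts}, Adv. Math. 405 (2022), 108507.

\bibitem[IV]{iv} G. Iommi and A. Velozo, \emph{The space of invariant measures for countable Markov shifts}, J. Anal. Math. 143 (2021), 461--501.

\bibitem[RS]{rs} R. R\"uhr and O. Sarig, \emph{Effective intrinsic ergodicity for countable state Markov shifts}, Israel J. Math. 251 (2022), 679--735.

\bibitem[S1]{sa1} O. Sarig, \emph{Thermodynamic formalism for countable Markov shifts}, Ergodic Theory Dynam. Systems 19 (1999), 1565--1593.

\bibitem[S2]{sa2} O. Sarig, \emph{Phase transitions for countable Markov shifts}, Comm. Math. Phys. 217 (2001), 555--577.

\bibitem[T]{t} H. Takahasi, \emph{Large deviation principles for countable Markov shifts}, Trans. Amer. Math. Soc. 372 (2019), 7831--7855.

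\bibitem[V]{v} A. Velozo, \emph{Pressure at infinity on countable Markov shifts}, arXiv:2410.16552.

\end{thebibliography}

\end{document}
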